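\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Singular points in the SKT system]{The Minkowski dimension of singular points in the Shigesada--Kawasaki--Teramoto cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove partial regularity for the Shigesada--Kawasaki--Teramoto system with any number of species, in any dimension $d$, under the entropy condition of the existence theory.
Every nonnegative weak solution in $L^2_tH^1_x$ is H\"older continuous, up to the boundary, outside a closed set of parabolic Hausdorff dimension at most $d$.
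When all diffusion coefficients are positive, the gradient is higher integrable and the singular set has parabolic upper Minkowski dimension strictly less than $d$.
Neither boundedness nor an entropy inequality is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

We consider nonnegative weak solutions $u=(u_1,\dots,u_n)$ of the cross-diffusion system
\begin{equation}
\label{E11}
\partial_t u_i=\Delta P_i(u)+f_i(u),\qquad
P_i(u)=u_i\Big(a_{i0}+\sum_{j=1}^n a_{ij}u_j\Big),
\end{equation}
in $\Omega_T=\Omega\times(0,T)$ with no-flux boundary conditions.
Here $\Omega\subset\bR^d$ is a smooth bounded domain, $a_{i0}>0$ and $a_{ij}\ge0$.
The reaction $f$ is continuous and satisfies $|f(u)|\le b(1+|u|)^2$, as Lotka--Volterra terms do.
Throughout the paper we assume the entropy condition: there are $\pi_1,\dots,\pi_n,\kappa>0$ such that
\begin{equation}
\label{E12}
\sum_{i,j=1}^n\pi_ia_{ij}\Big(\frac{y_j}{y_i}\xi_i^2+\xi_i\xi_j\Big)\ge\kappa|\xi|^2
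\quad\text{for all } y\in(0,\infty)^n,\ \xi\in\bR^n.
\end{equation}
The system is called \emph{fully coupled} if all $a_{ij}$ are positive.

The model was introduced by Shigesada, Kawasaki and Teramoto \cite{SKT}.
Amann \cite{Am} developed the local theory of classical solutions.
Chen and J\"ungel \cite{CJ} constructed global weak solutions for two species, and Chen, Daus and J\"ungel \cite{CDJ} did so for any number of species.
Very recently Bai, Guo and Zhou \cite{BGZ} obtained global classical solutions for two species and smooth data.
The closest work to ours is that of Braukhoff, Raithel and Zamponi \cite{BRZ}.
They extended the partial regularity theory of Giaquinta and Struwe \cite{GS} to \emph{bounded} weak solutions of a class of systems with an entropy.
The existence theorem of \cite{CDJ} gives no $L^\infty$ bound, so that theory does not apply to its solutions.
To our knowledge it has been open whether these solutions are in general continuous, or even bounded, near a single point.

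Unbounded solutions present two obstacles.
First, the flux $\nabla P(u)$ need not be square integrable, so the equation cannot be tested with functions of $u$.
Second, the diffusion matrix grows with $u$.
A criterion proved on standard cylinders therefore has a threshold that depends on the size of $u$.
This suffices for the Hausdorff dimension.
The Minkowski dimension requires one threshold at all points, and to reach it we shorten the cylinders in time according to the size of $u$.

For $z=(x,t)$ we write
\[
Q(z,r)=B(x,r)\times(t-r^2,t+r^2),\qquad Q^\Omega(z,r)=Q(z,r)\cap\Omega_T .
\]
A radius $r$ is \emph{admissible} at $z$ if $0<r\le1$ and $r^2<\min\set{t,T-t}$.
A point $z\in\overline\Omega\times(0,T)$ is \emph{regular} if $u$ is H\"older continuous in some $Q^\Omega(z,r)$.
The other points form the relatively closed set $\cS$.
In the following theorems $u$ is any weak solution in the sense of Definition \ref{D31}, and ``the data'' are $\Omega$, $n$, $b$ and the coefficients in \eqref{E11} and \eqref{E12}.

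\begin{thm}
\label{T1}
For each $N\ge1$ there is $\varepsilon>0$, depending only on $N$ and the data, such that $z$ is regular if for some admissible $r$
\begin{equation}
\label{E13}
\int_{Q^\Omega(z,r)}\big(|\nabla u|^2+1+|u|^2\big)\le\varepsilon r^d
\end{equation}
and
\begin{equation}
\label{E14}
\int_{Q^\Omega(z,r)}\big(1+|u|^2\big)\le Nr^{d+2}.
\end{equation}
If the system is fully coupled, then \eqref{E13} alone suffices, with $\varepsilon$ depending only on the data.
\end{thm}

\begin{thm}
\label{T2}
If the system is fully coupled, there is $\alpha\in(0,1)$, depending only on the data, such that $u,\nabla u\in L^{2+\alpha}(\Omega\times I)$ for every compact interval $I\subset(0,T)$.
\end{thm}

Together these give the main result.

\begin{thm}
\label{T3}
The parabolic Hausdorff dimension of $\cS$ is at most $d$.
If the system is fully coupled, the parabolic upper Minkowski dimension of $\cS\cap(\overline\Omega\times I)$ is at most $d-\alpha$ for every compact interval $I\subset(0,T)$.
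\end{thm}

\begin{rem}
Space-time has parabolic dimension $d+2$, so $\cS$ is a closed null set.
For bounded solutions, the interior singular set is shown in \cite{BRZ} to have Hausdorff dimension less than $d$.
In the fully coupled case Theorem \ref{T3} removes the boundedness assumption, includes the boundary, and bounds the larger of the two dimensions.
\end{rem}

\begin{rem}
The arithmetic-geometric mean inequality shows that \eqref{E12} holds if
\[
4\pi_ia_{ii}>\sum_{j=1}^n\big(\sqrt{\pi_ia_{ij}}-\sqrt{\pi_ja_{ji}}\big)^2\quad\text{for all } i.
\]
This includes both alternatives of \cite[Theorem 1]{CDJ}: detailed balance $\pi_ia_{ij}=\pi_ja_{ji}$ with $a_{ii}>0$, and weak cross-diffusion.
That theorem provides a nonnegative weak solution in $L^2(0,T;H^1(\Omega))$ for Lotka--Volterra competition terms and all nonnegative data in $L\log L$.
Our results apply to it whenever $a_{i0}>0$.
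\end{rem}

\begin{rem}
Several tools come from earlier work.
Modifying the entropy where a species vanishes is the idea of \cite{BRZ}; we use a different modification, which is uniform for large $u$.
Lemma \ref{L33} is a mollification argument in the manner of \cite{DL}.
The truncation in Lemma \ref{L34} follows Fischer \cite{Fi}; see also \cite{CJ2}.
The cylinders and the covering in Section \ref{S5} are adapted from Gianazza and Schwarzacher \cite{GiS} and B\"ogelein, Duzaar, Korte and Scheven \cite{BDKS}.
The passage from a one-scale criterion to a Minkowski bound is as for the Navier--Stokes equations in \cite{RS,KY}.
\end{rem}

\section{Parabolic dimensions}
\label{S2}

We fix the two notions of size used in Theorem \ref{T3}; see \cite{Fa} for background.

\begin{defn}[Hausdorff dimension]
For $X\subset\bR^d\times\bR$ and $s\ge0$ put
\[
\mathcal H^s(X)=\sup_{\delta>0}\,\inf\Big\{\sum_jr_j^s: X\subset\bigcup_jQ(z_j,r_j),\ r_j\le\delta\Big\}.
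\]
Then $\dim_HX$ is the infimum of those $s$ for which $\mathcal H^s(X)$ is finite.
\end{defn}

\begin{defn}[Minkowski dimension]
For bounded $X$, the number $\overline{\dim}_MX$ is the infimum of those $s$ for which $X$ can be covered by $O(r^{-s})$ cylinders $Q(z,r)$ as $r\to0$.
\end{defn}

One always has $\dim_HX\le\overline{\dim}_MX$.
We shall use one standard consequence of Vitali's covering lemma.
For an integrable function $e\ge0$,
\begin{equation}
\label{E21}
\mathcal H^s\Big(\Big\{z:\limsup_{r\to0}r^{-s}\int_{Q(z,r)}e>1\Big\}\Big)\le C\int e<\infty .
\end{equation}

\section{Preliminary lemmas}
\label{S3}

\begin{defn}[Weak solutions]
\label{D31}
A function $u\in L^2(0,T;H^1(\Omega))$ with values in $[0,\infty)^n$ is a weak solution of \eqref{E11} if for all $i$ and all $\phi\in C_c^\infty(\overline\Omega\times(0,T))$
\[
\int_{\Omega_T}-u_i\partial_t\phi+\nabla P_i(u)\cdot\nabla\phi=\int_{\Omega_T}f_i(u)\phi .
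\]
\end{defn}

We work in a local class which contains the boundary case and is closed under scaling.
For $\sigma>0$ we set, from now on,
\[
m=m(u)=\sigma+\sum_iu_i,\qquad \mu_i(u)=\sigma a_{i0}+\sum_ja_{ij}u_j,\qquad P_i(u)=u_i\mu_i(u).
\]
The matrix $A(u)=DP(u)$ has entries $\mu_i(u)\delta_{ij}+a_{ij}u_i$, so $|A(u)|\le Cm$.
\emph{Unless the system is fully coupled, we allow only $\sigma=1$.}

\begin{defn}[Local solutions]
Let $\Lambda\ge1$ be fixed and $0<\varrho\le1$.
A nonnegative $u\in L^2_tH^1_x$ is a $(\sigma,\varrho)$-solution in a cylinder if it satisfies there, in distributions,
\begin{equation}
\label{E31}
\gamma\,\partial_tu=\dv(G\nabla P(u))+\gamma F,\qquad |F|\le\Lambda\varrho^2m^2 .
\end{equation}
The function $\gamma(x)$ and the symmetric matrix $G(x)$ are bounded between $\Lambda^{-1}$ and $\Lambda$ and have Lipschitz constants at most $\Lambda\varrho$.
\end{defn}

In the interior a weak solution is a $(1,1)$-solution with $\gamma=1$ and $G=I$.
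Near $\partial\Omega$ we use coordinates $(x',x_d)$ in which $x_d$ is the distance to the boundary.
The Euclidean metric becomes a matrix $\mathsf g$ with $\mathsf g_{kd}=\delta_{kd}$.
Put $\gamma=\sqrt{\det\mathsf g}$ and $G=\gamma\mathsf g^{-1}$, and extend $\gamma$, $G$ and $u$ evenly in $x_d$.
Since $G$ is block diagonal, Definition \ref{D31} can be applied on each side of $\set{x_d=0}$, and the sum of the two identities is \eqref{E31}.
Thus $u$ is a $(1,1)$-solution in a chart of fixed size around each point of $\overline\Omega$.
The number $\Lambda$ and the bi-Lipschitz constants of the charts depend only on the data.

The constants $C$ and $c$ depend only on the data, and $C_N$ also on $N$.
They never depend on $\sigma$ or $\varrho$.
We write $\av{\cdot}_X$ for the mean over $X$, $Q_r=Q(0,r)$, $B_r=B(0,r)$, $\one=(1,\dots,1)$ and
\[
p=2+\frac2d,\qquad q=2+\frac1d .
\]

\begin{defn}[Scaled functionals]
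With $g=(|\nabla u|^2+\varrho^2m^2)^{1/2}$ let
\[
M(z,r)=\av{m^2}_{Q(z,r)}^{1/2},\qquad E(z,r)=r\av{g^2}_{Q(z,r)}^{1/2}.
\]
We omit $z$ when $z=0$, and abbreviate $M=M(1)$, $E=E(1)$ and $\bar u=\av{u}_{Q_1}$.
\end{defn}

If $u$ is a $(\sigma,\varrho)$-solution in $Z=B(x,r)\times(t-r^2/\lambda,t+r^2/\lambda)$ and $r\le1$, then
\begin{equation}
\label{E32}
(y,s)\mapsto\lambda^{-1}u(x+ry,t+r^2s/\lambda)
\end{equation}
is a $(\sigma/\lambda,\varrho r)$-solution in $Q_1$, and for it
\begin{equation}
\label{E33}
M=\lambda^{-1}\av{m^2}_Z^{1/2},\qquad E=\lambda^{-1}r\av{g^2}_Z^{1/2}.
\end{equation}
We take $\lambda\ne1$ only in the fully coupled case.
The lemmas below are stated in $Q_1$ and transferred to other cylinders by \eqref{E32}.

\begin{lem}[Entropy]
\label{L31}
There is a smooth function $H$ on $[0,\infty)^n$ such that
\begin{equation}
\label{E34}
\xi\cdot D^2H(u)A(u)\xi\ge c|\xi|^2,\qquad \frac cm\,I\le D^2H(u)\le\frac{C}{\min\set{1,m}}\,I,
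\end{equation}
\begin{equation}
\label{E35}
|H|+m|DH|\le Cm(1+|\log m|),\qquad H\ge cm\log m\ \text{ if } m\ge C.
\end{equation}
If $w\in[0,\infty)^n$, $m(w)\le N$, $v=u-w$ and $h(u)=H(u)-H(w)-DH(w)\cdot v$, then
\begin{equation}
\label{E36}
\frac{|v|^2}{1+|v|}\le C_Nh,\qquad h+m^2|Dh|^2\le C_Nm(w)^{-3/2}\big(|v|^2+|v|^q\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=m$ in the fully coupled case and $\ell=1$ otherwise.
In both cases $\mu_i(u)\ge c\ell$.
For a small $\delta\in(0,1)$ define
\[
y=u+\delta\ell\one,\qquad H(u)=\sum_i\pi_iy_i\log y_i .
\]
The map $u\mapsto y$ is affine with linear part $S=I+\delta\one\otimes\one$ or $S=I$, respectively.
Hence $D^2H=SWS$ with $W=\operatorname{diag}(\pi_i/y_i)$.
Once $\delta$ is fixed, the bounds $\delta\ell\le y_i\le Cm$ and $\max_iy_i\ge cm$ give \eqref{E35} and the second part of \eqref{E34}.

For the first part put $\zeta=S\xi$, so that $|\zeta|\ge|\xi|$.
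We have
\[
\zeta\cdot WA(y)\zeta=\sum_i\pi_i\frac{\mu_i(y)}{y_i}\zeta_i^2+\sum_{i,j}\pi_ia_{ij}\zeta_i\zeta_j .
\]
By \eqref{E12} this is at least $\kappa|\zeta|^2$.
The last sum is $O(|\zeta|^2)$, so the whole expression also controls the first sum.
Therefore, with $c$ independent of $\delta$,
\[
\zeta\cdot WA(y)\zeta\ge c\Big(|\zeta|^2+\ell\sum_i\frac{\zeta_i^2}{y_i}\Big).
\]
Now $SA(u)S^{-1}=A(y)+R$ with $|R|\le C\delta\ell$.
Since $\delta\ell/y_i\le1$,
\[
|\zeta\cdot WR\zeta|\le C|\zeta|\sum_i\frac{\delta\ell}{y_i}|\zeta_i|
\le C\sqrt\delta\,|\zeta|\Big(\ell\sum_i\frac{\zeta_i^2}{y_i}\Big)^{1/2}.
\]
As $\xi\cdot D^2H(u)A(u)\xi=\zeta\cdot W(A(y)+R)\zeta$, a small $\delta$ gives \eqref{E34}.

The first inequality of \eqref{E36} is Taylor's formula.
For the second, suppose first that $\sum_i|v_i|\le m(w)/2$.
On the segment from $w$ to $u$ the function $m$ is comparable to $m(w)$.
So $h\le C_N|v|^2/m(w)$ and $m|Dh|\le C_N|v|$.
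In the remaining case $m+m(w)\le C|v|$.
Put $\Gamma=1+|\log m(w)|$.
The function $s(1+|\log s|)$ is increasing, so \eqref{E35} yields
\[
h+m|Dh|\le C\Gamma|v|\log(e+|v|).
\]
We conclude by using $1\le C|v|/m(w)$ for the term $h$, and $\Gamma^2+\Gamma/m(w)\le C_Nm(w)^{-3/2}$.
\end{proof}

\begin{lem}[Poincar\'e inequalities]
\label{L32}
A $(\sigma,\varrho)$-solution in $Q_1$ satisfies
\begin{equation}
\label{E37}
\|u-\bar u\|_{L^1(Q_1)}\le C\int_{Q_1}(1+m)g,\qquad \|u-\bar u\|_{L^2(Q_1)}\le C(1+M)E .
\end{equation}
If $M\le N$, then
\begin{equation}
\label{E38}
\operatorname*{ess\,sup}_{|t|<1}\int_{B_{1/2}}|u|\le C_N,\qquad \int_{Q_{1/2}}|u-\bar u|^p\le C_NE^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $0\le\eta\in C_c^\infty(B_1)$ with $\int\gamma\eta=1$, $\eta\ge c$ on $B_{1/2}$ and $\|\eta\|_{C^2}\le C$.
Let $w(t)=\int\gamma\eta u\,dx$.
By \eqref{E31},
\[
w'=-\int G\nabla P(u)\cdot\nabla\eta+\int\gamma\eta F=\int P(u)\dv(G\nabla\eta)+\int\gamma\eta F .
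\]
The first form shows that $\operatorname{osc}w\le C\int_{Q_1}mg\le CME$.
Together with the Poincar\'e inequality on each time slice, this gives \eqref{E37}.
The second form shows that $\operatorname{osc}w\le CM^2$.
Hence $|w|\le C_N$, which is the first bound in \eqref{E38} because $u\ge0$.
The second bound follows from \eqref{E37} and the Gagliardo--Nirenberg inequality on a ball,
\begin{equation}
\label{E39}
\|v\|_{L^p}^p\le C\|v\|_{H^1}^2\|v\|_{L^1}^{2/d}. \qedhere
\end{equation}
\end{proof}

The next lemma makes it unnecessary to assume an entropy inequality.
It relies on the fact that the flux is a gradient and on the sign of $u$.

\begin{lem}[Chain rule]
\label{L33}
Let $u$ be a $(\sigma,\varrho)$-solution, and let $\Psi\in C^2([0,\infty)^n)$ be constant for large $|u|$.
For every test function $\phi$,
\begin{equation}
\label{E310}
\int-\gamma\Psi(u)\partial_t\phi+\sum_{k,l}G_{kl}\,\partial_k\big(\phi D\Psi(u)\big)\cdot A(u)\partial_lu=\int\gamma\phi\,D\Psi(u)\cdot F .
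\end{equation}
\end{lem}

\begin{proof}
Let $a=1/(d+2)$ and $s=(2-a)/(1-a)=2+1/(d+1)$, so that $H^1$ embeds in $L^s$ on balls.
A superscript $r$ denotes convolution in $x$ with the normalized kernel proportional to $(1-|x|^2/r^2)_+^{d+2}$.
Put
\[
U=\frac{(\gamma u)^r}{\gamma^r},\qquad J=(G\nabla P(u))^r,\qquad\text{so that}\qquad \gamma^r\partial_tU=\dv J+(\gamma F)^r .
\]
We multiply this equation by $\phi D\Psi(U)$ and let $r\to0$.
Along a subsequence $U\to u$, $\nabla U\to\nabla u$ and $J\to G\nabla P(u)$ almost everywhere, and the last convergence also holds in $L^1_{\rm loc}$.
The only term in doubt is $\int\phi\sum_k\partial_kU\cdot D^2\Psi(U)J_k$.
We claim that
\begin{equation}
\label{E311}
|\nabla U(x,t)|\,|J(x,t)|\le C'\av{|\nabla u(\cdot,t)|^2}_{B(x,r)}\quad\text{wherever } |U(x,t)|\le K,
\end{equation}
where $C'$ may depend on $K$ and $\sigma$ but not on $r$.
The right side converges in $L^1_{\rm loc}$.
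So the claim implies the lemma by the generalized dominated convergence theorem.

Fix $(x,t)$ and take all means over $B(x,r)$ at time $t$.
Set
\[
w=U(x,t),\quad v=u-w,\quad \omega(y)=\Big(1-\frac{|x-y|^2}{r^2}\Big)^{d+2},\quad X=r\av{|\nabla u|^2}^{1/2}.
\]
Since $w$ is a weighted mean of $u$, the Sobolev--Poincar\'e inequality gives $\av{|v|^s}^{1/s}\le CX$.
Since $u\ge0$ and $|w|\le K$, we also have $\av{\omega|v|}\le C'$.
In $J$ we replace $P(u)$ by $P(u)-P(w)$ and integrate by parts.
As $r|\nabla\omega|\le C\omega^{1-a}$, we find
\[
r|\nabla U|\le C\av{\omega^{1-a}|v|},\qquad r|J|\le C'\av{\omega^{1-a}(|v|+|v|^2)} .
\]
Clearly $\av{\omega^{1-a}|v|}^2\le CX^2$.
By H\"older's inequality and $\omega^{1-a}\le\omega^a$,
\begin{align*}
\av{\omega^{1-a}|v|}&\le\av{\omega|v|}^{1-a}\av{|v|}^a\le C'X^a,\\
\av{\omega^{1-a}|v|^2}&\le\av{\omega|v|}^{a}\av{|v|^s}^{1-a}\le C'X^{2-a}.
\end{align*}
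Thus $r^2|\nabla U||J|\le C'X^2$, which is \eqref{E311}.
\end{proof}

\begin{lem}[Caccioppoli inequality]
\label{L34}
Let $u$ be a $(\sigma,\varrho)$-solution in $Q_1$, let $w\in[0,\infty)^n$ with $m(w)\le N$, and put $v=u-w$.
Then
\[
\operatorname*{ess\,sup}_{|t|<1/4}\int_{B_{1/2}}\frac{|v|^2}{1+|v|}+E(1/2)^2
\le C_Nm(w)^{-3/2}\int_{Q_1}\big(|v|^2+|v|^q\big)+C_N\varrho^2M^2 .
\]
\end{lem}

\begin{proof}
Let $h$ be as in Lemma \ref{L31}.
By Lemma \ref{L32} we have $u\in L^p_{\rm loc}$, so \eqref{E36} shows that $h$ and $m^2|Dh|^2$ are locally integrable.
Choose a smooth nonincreasing $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$.
Define $\Phi_j$ by
\[
\Phi_j(0)=0,\qquad \Phi_j'(s)=\psi\big(j^{-1}\log\log(e+s)\big).
\]
We apply \eqref{E310} with $\Psi=\Phi_j(h)$ and $\phi\ge0$.
Here $D^2\Psi=\Phi_j'(h)D^2H+\Phi_j''(h)Dh\otimes Dh$.

For large $j$ the factor $\Phi_j''(h)$ vanishes unless $m$ is large.
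In that range \eqref{E35} gives $h\log h\ge cm\log^2m$, and so
\[
|\Phi_j''(h)|\,|Dh|^2|A(u)|\le\frac{Cm\log^2m}{j\,h\log h}\le\frac Cj .
\]
Since $\nabla u\in L^2$, the contribution of $\Phi_j''$ tends to zero.
The contribution of $\Phi_j'D^2H$ is at least $c\int\phi\,\Phi_j'(h)|\nabla u|^2$, by \eqref{E34} applied to the components of $G^{1/2}\nabla u$.
Letting $j\to\infty$ we obtain
\[
-\int\gamma h\,\partial_t\phi+c\int\phi|\nabla u|^2\le C\int m|Dh|\big(|\nabla u||\nabla\phi|+\varrho^2m\phi\big).
\]
Take $\phi=\eta^2\chi(t)$, where $\eta$ is a cutoff between $Q_{1/2}$ and $Q_1$, and $\chi$ decreases from $1$ to $0$ near a given time.
By Young's inequality,
\[
\operatorname*{ess\,sup}_t\int\eta^2h+\int\eta^2|\nabla u|^2\le C\int_{Q_1}\big(h+m^2|Dh|^2+\varrho^4m^2\big).
\]
The lemma now follows from \eqref{E36} and $\varrho\le1$.
\end{proof}

\begin{lem}[Interpolation inequality]
\label{L35}
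Let $u$ be a $(\sigma,\varrho)$-solution in $Q_1$ with $M\le N$ and $M+E\ge1/N$.
Then
\[
m(\bar u)+E\ge C_N^{-1},\qquad \|u-\bar u\|_{L^p(Q_{1/4})}\le C_NE .
\]
\end{lem}

\begin{proof}
By \eqref{E37}, $|M-m(\bar u)|\le C_NE$.
This gives the first assertion.
It also shows that either $E\ge C_N^{-1}$ or $m(\bar u)\ge1/(2N)$.
In the first case \eqref{E38} already gives the second assertion.
In the second case apply Lemma \ref{L34} in $Q_{1/2}$ with $w=\bar u$ and $v=u-\bar u$.
Since $|v|^q\le|v|^2+|v|^p$ and $\varrho M\le E$, Lemma \ref{L32} gives for almost all $|t|<1/16$
\[
\Big(\int_{B_{1/4}}|v|\Big)^2\le\int_{B_{1/4}}\frac{|v|^2}{1+|v|}\int_{B_{1/4}}(1+|v|)\le C_NE^2 .
\]
Now \eqref{E39} and \eqref{E37} yield $\int_{Q_{1/4}}|v|^p\le C_NE^{2+2/d}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S4}

\textbf{Step 1)}
We claim that for each $N\ge1$ there are $\tau\in(0,1/8)$ and $\varepsilon_0>0$ such that every $(\sigma,\varrho)$-solution in $Q_1$ satisfies
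\begin{equation}
\label{E41}
1/N\le M\le N,\quad E\le\varepsilon_0\quad\Longrightarrow\quad E(\tau)\le\tau^{1/2}E .
\end{equation}

Fix $\tau$, and suppose that \eqref{E41} fails for a sequence $u_k$ with $E_k\to0$.
Then $\varrho_k\le NE_k\to0$, and $1/(2N)\le m(\bar u_k)\le N$ for large $k$.
Along a subsequence, $\gamma_k$ and $G_k$ converge uniformly to constants $\gamma$ and $G$.
We may also assume that the matrices $A$ and $D^2H$ belonging to $\sigma_k$, evaluated at $\bar u_k$, converge to $A_\infty$ and $H_\infty$.
By \eqref{E34},
\[
C_N^{-1}I\le H_\infty\le C_NI,\qquad \xi\cdot H_\infty A_\infty\xi\ge c|\xi|^2,\qquad |A_\infty|\le C_N .
\]

The functions $v_k=(u_k-\bar u_k)/E_k$ are bounded by $C_N$ in $L^2_tH^1_x(Q_1)$.
Since $A$ is affine,
\[
\gamma_k\partial_tv_k=\dv\big(G_kA(\bar u_k)\nabla v_k+R_k\big)+\gamma_kF_k/E_k,\qquad |R_k|\le CE_k|v_k||\nabla v_k| .
\]
Both $R_k$ and $F_k/E_k$ are $O(E_k)$ in $L^1(Q_1)$.
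So $\gamma_kv_k$ is bounded in $L^2_tH^1_x$ and its time derivative is bounded in $L^1_tW^{-1,1}_x$.
Such a sequence is precompact in $L^2(Q_1)$ by \cite[Corollary 4]{Si}.
A limit $v$ of $v_k$ solves
\[
\gamma H_\infty\partial_tv=\dv(GH_\infty A_\infty\nabla v).
\]
This is a strongly parabolic system with constant coefficients.
Hence $|\nabla v|+|\partial_tv|\le C_N$ in $Q_{1/2}$.

Let $w_k=\av{u_k}_{Q_{2\tau}}$.
Then $w_k-\bar u_k\to0$ and $M_k(2\tau)\le N+o(1)$.
Moreover
\[
\limsup_kE_k^{-2}\av{|u_k-w_k|^2}_{Q_{2\tau}}\le C_N\tau^2,\qquad E_k^{-2}\av{|u_k-w_k|^q}_{Q_{2\tau}}\to0,
\]
the latter by Lemma \ref{L35} and $q>2$.
Lemma \ref{L34} in $Q_{2\tau}$, with $\varrho_k\le NE_k$, now gives $\limsup_kE_k(\tau)^2/E_k^2\le C_N\tau^2$.
The constant does not depend on $\tau$.
Choosing $\tau$ with $C_N\tau<1$ we reach a contradiction, and \eqref{E41} is proved.

\textbf{Step 2)}
We show that for each $N$ there is $\varepsilon_1>0$ such that
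\begin{equation}
\label{E42}
1/N\le M\le N,\quad E\le\varepsilon_1\quad\Longrightarrow\quad u\text{ is H\"older continuous near }0.
\end{equation}
Take $\tau$ and $\varepsilon_0$ from Step 1 with $2N$ in place of $N$.
Let $z\in Q_{1/2}$ and $r_j=\tau^j/2$.
By \eqref{E37}, we have $E(z,r_0)+|M(z,r_0)-M|\le C_N\varepsilon_1$ and
\begin{equation}
\label{E43}
|M(z,r_{j+1})-M(z,r_j)|\le C_\tau\big(1+M(z,r_j)\big)E(z,r_j).
\end{equation}
Indeed, both values of $M$ in \eqref{E43} are that close to $\av{m}_{Q(z,r_j)}$.
If $\varepsilon_1$ is small, induction with \eqref{E41} and \eqref{E43} shows that for all $j$
\[
E(z,r_j)\le C_N\tau^{j/2}\varepsilon_1,\qquad 1/(2N)\le M(z,r_j)\le2N .
\]
By \eqref{E37} the mean square oscillation of $u$ on $Q(z,r)$ is then $O(r)$, uniformly in $z$.
Campanato's characterization of H\"older spaces gives \eqref{E42}.

\textbf{Step 3)}
Assume \eqref{E13}.
The integrand is at least $1$, so $r^2\le C\varepsilon$.
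For small $\varepsilon$ we may therefore pass to a chart.
There $u$ is a $(1,1)$-solution in $Q(z,r')$ with $r'=r/C$, and $E(z,r')^2\le C\varepsilon$.
If \eqref{E14} holds as well, then $1\le M(z,r')^2\le CN$.
So \eqref{E42} applies when $\varepsilon$ is small in terms of $N$.

\textbf{Step 4)}
Let the system be fully coupled, and assume only \eqref{E13}.
For $\lambda\ge1$ put
\[
Z_\lambda=B(x,r')\times(t-r'^2/\lambda,\,t+r'^2/\lambda)\subset Q(z,r').
\]
The function $\lambda\mapsto\lambda^{-2}\av{m^2}_{Z_\lambda}$ is continuous.
It is at least $1$ at $\lambda=1$ and tends to $0$ as $\lambda\to\infty$.
Choose $\lambda$ where it equals $1$.
By \eqref{E33} the rescaled solution satisfies
\[
M=1,\qquad E^2\le C\lambda^{-1}r'^{-d}\int_{Z_\lambda}g^2\le C\varepsilon .
\]
Thus \eqref{E42} applies with $N=1$, and Theorem \ref{T1} follows.

\section{Proof of Theorem \ref{T2}}
\label{S5}

In this section the system is fully coupled.

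\textbf{Step 1)}
We begin with a reverse H\"older inequality.
If a $(\sigma,\varrho)$-solution in $Q_1$ satisfies
\begin{equation}
\label{E51}
M\le N,\qquad M+E\ge1/N,\qquad E\le NE(1/8),
\end{equation}
then
\begin{equation}
\label{E52}
E\le C_N\int_{Q_1}g .
\end{equation}

First we bound $E$.
Since $q=(2+p)/2$ and $M\le N$, the Cauchy--Schwarz inequality and \eqref{E38} give $\int_{Q_{1/2}}|u-\bar u|^q\le C_NE$.
Lemma \ref{L34} in $Q_{1/4}$ with $w=\bar u+\one$ yields $E(1/8)^2\le C_N(1+E)$.
By \eqref{E51}, $E\le C_N$.

Put $\mathcal I=\int_{Q_1}g$; we may assume $\mathcal I<E$.
Let $w_0=\av{u}_{Q_{1/4}}$, and take all norms below over $Q_{1/4}$.
Lemma \ref{L35} gives
\[
\|u-w_0\|_{L^p}\le C_NE,\qquad \|m\|_{L^p}\le C_N,\qquad m(w_0)+E\ge C_N^{-1}.
\]
By \eqref{E37} in $Q_{1/4}$ we have $\|u-w_0\|_{L^1}\le C_N\|g\|_{L^{p'}}$.
Now $1<p'<2$ and $1<q<p$.
Interpolating twice, we find $\beta=\beta(d)\in(0,1)$ such that
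\[
\|u-w_0\|_{L^q}\le C_N\tau E,\qquad \tau:=(\mathcal I/E)^\beta<1 .
\]
Also $\varrho\,m(w_0)=\av{\varrho m}_{Q_{1/4}}\le C\mathcal I\le C\tau E$, and so $\|\varrho m\|_{L^2}\le C_N\tau E$.

The vector $w_0$ may be close to the degenerate state $m=0$, so we shift it.
Let $w=w_0+\tau E\one$.
Then $\tau/C_N\le m(w)\le C_N$ and $\|u-w\|_{L^q}\le C_N\tau E$.
Lemma \ref{L34} in $Q_{1/4}$ gives
\[
E^2\le N^2E(1/8)^2\le C_N\tau^{-3/2}(\tau E)^2=C_N\tau^{1/2}E^2 .
\]
Hence $\tau\ge C_N^{-1}$, which proves \eqref{E52}.

\textbf{Step 2)}
By localization and scaling it is enough to prove $g\in L^{2+\alpha}(Q_1)$ for a $(1,\varrho)$-solution in $Q_3$.
For $z\in Q_2$, $0<r\le1$ and $\theta\ge1/r$ let
\[
Z(z,r,\theta)=B(x,r)\times(t-r/\theta,\,t+r/\theta)\subset Q(z,r)\subset Q_3 .
\]
This is the cylinder of \eqref{E32} with $\lambda=\theta r$.
The rescaled solution has $E=\theta^{-1}\av{g^2}^{1/2}_{Z(z,r,\theta)}$, and it has $M\le1$ exactly when
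\begin{equation}
\label{E53}
\int_{Z(z,r,\theta)}m^2\le\nu\theta r^{d+3},\qquad \nu=2|B_1| .
\end{equation}
Since $m\ge1$, equality holds in \eqref{E53} for a unique $\tilde\theta(z,r)\ge1/r$, and \eqref{E53} holds if and only if $\theta\ge\tilde\theta(z,r)$.
The function $\tilde\theta$ is continuous in $r$.
For $r\ge1/10$ it is at most $\theta_0:=10^{d+3}\nu^{-1}\int_{Q_3}m^2$.
Define
\[
\theta(z,r)=\max\Big\{\theta_0,\ \max_{r\le s\le1}\tilde\theta(z,s)\Big\},\qquad Z(z,r)=Z(z,r,\theta(z,r)).
\]
Then $\theta(z,r)$ is continuous and nonincreasing in $r$.
The cylinders $Z(z,r)$ increase with $r$ and satisfy \eqref{E53}.
They have two further properties.

\emph{Doubling.}
For $r\le s\le1$,
\begin{equation}
\label{E54}
|Z(z,s)|\le(s/r)^{2d+4}|Z(z,r)| .
\end{equation}
To see this, let $\theta'=(s/r)^{d+3}\theta(z,s)$ and $r\le r'\le s$.
The cylinder $Z(z,r',\theta')$ lies in $Z(z,s)$, so it satisfies \eqref{E53}.
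Hence $\theta(z,r)\le\theta'$, and \eqref{E54} follows.

\emph{Engulfing.}
Let $k_*=5^{d+4}$.
If $Z(z,r)$ meets $Z(z',r')$, $r'\le2r$ and $k_*r\le1$, then
\begin{equation}
\label{E55}
Z(z',r')\subset Z(z,k_*r).
\end{equation}
It suffices to show that $\theta:=\theta(z,r)$ and $\theta':=\theta(z',r')$ satisfy $\theta\le5^{d+3}\theta'$.
We may assume $\theta>\theta'\ge\theta_0$.
Then $\theta=\tilde\theta(z,s)$ for some $s\in[r,1/10)$.
As $\theta(z',5s)\le\theta'<\theta$, we have $Z(z,s,\theta)\subset Z(z',5s)$.
Therefore $\theta s^{d+3}\le\theta'(5s)^{d+3}$ by \eqref{E53}, as required.

By \eqref{E55} and the usual selection argument, every family of cylinders $Z(z,r)$ with $k_*r\le1$ has a countable disjoint subfamily whose enlargements $Z(z,k_*r)$ cover it.
With \eqref{E54}, this gives the weak $L^1$ bound for the associated maximal function.
Consequently $\av{g^2}_{Z(z,r)}\to g(z)^2$ as $r\to0$ for almost every $z$.

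\textbf{Step 3)}
Fix $1\le R_1<R_2\le2$ and put $r_0=(R_2-R_1)/(64k_*)$.
By \eqref{E54} there is a number
\[
\theta_0\le K_0\le C_u(R_2-R_1)^{-d-2}
\]
such that $\av{g^2}_{Z(z,r)}\le K_0^2$ for all $z\in Q_2$ and $r\in[r_0,1]$.
Here $C_u$ depends on $u$.
Let $K>K_0$.
For almost every $z\in Q_{R_1}$ with $g(z)>K$ there is then a radius $r=r_z<r_0$ such that
\begin{equation}
\label{E56}
\av{g^2}_{Z(z,r)}=K^2,\qquad \av{g^2}_{Z(z,s)}\le K^2\quad\text{for } r\le s\le1 .
\end{equation}
We claim that
\begin{equation}
\label{E57}
K\le C\av{g}_{Z(z,64r)} .
\end{equation}

Write $\theta=\theta(z,r)$ and rescale $u$ from $Z'=Z(z,64r,\theta)$ to $Q_1$.
We have $Z(z,r)\subset Z'\subset Z(z,64r)$, and the three measures are comparable.
Since $\theta\ge\tilde\theta(z,64r)$, the rescaled solution has $M\le1$.
The cylinder $Q_{1/8}$ corresponds to $B(x,8r)\times(t-r/\theta,t+r/\theta)$, which contains $Z(z,r)$.
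So \eqref{E56} shows that both $E$ and $E(1/8)$ are comparable to $K/\theta$.
To apply Step 1 it remains to bound $M+E$ from below.

We may assume $K\le c_1\theta$ for a small constant $c_1<1$, to be fixed in a moment.
Then $\theta>\theta_0$.
Hence $\theta=\tilde\theta(z,s)$ for some $s\ge r$, and $\theta(z,s')=\theta$ for all $s'\in[r,s]$.
For these $s'$, the rescaled form of \eqref{E37}, with \eqref{E53} and \eqref{E56}, gives
\[
\big\langle|u-\av{u}_{Z(z,s')}|^2\big\rangle_{Z(z,s')}^{1/2}\le CKs' .
\]
At $s'=s$ there is equality in \eqref{E53}, so $\av{m}_{Z(z,s)}\ge\theta s-CKs$.
Summing over dyadic radii between $r$ and $s$, we get
\[
\av{m}_{Z(z,r)}\ge\theta s-CKs\ge\theta r/2
\]
if $c_1$ is small.
Thus $M\ge c$.
So \eqref{E51} holds with $N$ depending only on the data, and \eqref{E52} gives \eqref{E57}.

\textbf{Step 4)}
By \eqref{E57} there is $\eta\in(0,1)$, depending only on the data, such that
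\[
K|Z(z,64r_z)|\le C\int_{Z(z,64r_z)\cap\set{g>\eta K}}g .
\]
Select a disjoint subfamily of the cylinders $Z(z,64r_z)$ as in Step 2.
Their enlargements lie in $Q_{R_2}$, and the mean of $g^2$ on each enlargement is at most $K^2$ by \eqref{E56}.
Using \eqref{E54} and summing, we obtain
\[
\int_{Q_{R_1}\cap\set{g>K}}g^2\le CK\int_{Q_{R_2}\cap\set{g>\eta K}}g\qquad\text{for } K>K_0 .
\]
For $0<\alpha<1$ and $L>0$ put $Y(R)=\int_{Q_R}g^2\min\set{g,L}^\alpha$, which is finite.
Multiply the last inequality by $\alpha K^{\alpha-1}$ and integrate over $K_0<K<L$.
This gives
\[
Y(R_1)\le C\alpha Y(R_2)+K_0^\alpha\int_{Q_2}g^2,
\]
which is trivial when $L\le K_0$.
Fix $\alpha$ with $C\alpha\le1/2$.
Since $K_0\le C_u(R_2-R_1)^{-d-2}$, the standard iteration lemma \cite[Lemma 6.1]{Gi} bounds $Y(1)$ independently of $L$.
Letting $L\to\infty$ proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}
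\label{S6}

Let $e=|\nabla u|^2+1+|u|^2$, extended by zero outside $\Omega_T$.
Fix $\beta>0$, and let $z$ lie outside the set in \eqref{E21} with $s=d+\beta$.
In a chart we then have $E(z,r)\le Cr^{\beta/2}$ for all small $r$.
Since $M(z,r)\ge1$, the argument for \eqref{E43} gives
\[
M(z,r/2)\le\big(1+Cr^{\beta/2}\big)M(z,r).
\]
The product of these factors over dyadic radii converges, so $M(z,r)$ stays bounded as $r\to0$.
Hence \eqref{E14} holds with a fixed $N$, and \eqref{E13} holds for small $r$.
By Theorem \ref{T1} the point $z$ is regular.
Thus $\mathcal H^{d+\beta}(\cS)<\infty$ for every $\beta>0$, and $\dim_H\cS\le d$.

Now let the system be fully coupled.
Put $\cS_I=\cS\cap(\overline\Omega\times I)$, and take a compact interval $I'\subset(0,T)$ containing $I$ in its interior.
For all small $r$ and all $z\in\cS_I$, Theorem \ref{T1} and H\"older's inequality give
\[
\varepsilon r^d\le\int_{Q(z,r)}e\le Cr^{\frac{(d+2)\alpha}{2+\alpha}}\Big(\int_{Q(z,r)}e^{1+\alpha/2}\Big)^{\frac2{2+\alpha}},
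\]
that is,
\[
\int_{Q(z,r)}e^{1+\alpha/2}\ge c\,r^{d-\alpha}.
\]
Choose a maximal family of disjoint cylinders $Q(z_j,r)$, $j=1,\dots,k$, centered in $\cS_I$.
The cylinders $Q(z_j,2r)$ cover $\cS_I$, and by Theorem \ref{T2}
\begin{equation}
\label{E61}
k\le Cr^{\alpha-d}\int_{\Omega\times I'}e^{1+\alpha/2}=O(r^{\alpha-d}).
\end{equation}
Therefore $\overline{\dim}_M\cS_I\le d-\alpha$, and Theorem \ref{T3} is proved.

\section{Planar habitats}
\label{S7}

In two dimensions, the usual setting of the population model, the result can be read in the time variable alone.
Call $t$ a singular time if $(x,t)\in\cS$ for some $x\in\overline\Omega$.
These times form a relatively closed subset of $(0,T)$.
By \eqref{E61}, those in $I$ are covered by $O(r^{\alpha-2})$ intervals of length $8r^2$.
This proves the following.

\begin{thm}
Let $d=2$ and let the system be fully coupled.
The singular times of a weak solution in any compact subinterval of $(0,T)$ have upper Minkowski dimension at most $1-\alpha/2$.
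In particular, there is an open set $\mathcal T\subset(0,T)$ of full measure such that $u$ is locally H\"older continuous on $\overline\Omega\times\mathcal T$.
\end{thm}

\begin{rem}
Near a regular point $z$, multiplication by the constant matrix $D^2H(u(z))$ makes the system strongly parabolic with H\"older continuous coefficients, by \eqref{E34}.
Higher regularity there is a matter of linear Schauder theory, as in \cite{GS,BRZ}.
We do not decide whether $\cS$ can be nonempty or whether the dimension bounds are optimal.
Condition \eqref{E12} forces $a_{ii}>0$, so systems without self-diffusion are not covered.
\end{rem}

\end{document}
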